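# Quasi-Hamiltonian Bases of the Wedge Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wedge polytope arises when the Hamilton cycle problem is encoded as a constrained discounted Markov decision process. Eshragh, Filar, Kalinowski, and Mohammadian conjectured that, for a random digraph with arc probability $p$ and a planted Hamilton cycle, an inverse polynomial proportion of the feasible bases round to a Hamilton cycle. We prove this for the expected numbers of bases, for every $p$. We show that it also holds with high probability if $p\ge n^{-1/2+\varepsilon}$. For constant $p$, the proportion is $(\mathrm e+o(1))/n$. The discount factor only has to be within $1/(6n^2)$ of one, instead of exponentially close.

## 1 Introduction

*Hamilton cycles as strategies.* A digraph can be read as a Markov decision process (MDP) whose actions are the arcs. A Hamilton cycle is then a pure stationary strategy under which all states form one recurrent class. Filar and Krass [6] introduced this view. Feinberg [5] showed that a single linear constraint on the discounted occupation measure distinguishes the Hamilton cycles among the pure stationary strategies. The Hamilton cycles of $G$ thus appear as vertices of a small linear program.

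*The wedge polytope.* This suggests searching for a Hamilton cycle by a random walk on feasible bases [2]. Such a walk can only succeed if useful bases are not too rare. For Feinberg's polytope on a random digraph, their expected number is an exponentially small fraction of the expected total [4]. The *wedge constraints* [3] bound the occupation of each node and remove many useless bases. They yield the polytope $\mathcal{WH}_\beta(G)$, where $\beta$ is the discount factor. A feasible basis is *quasi-Hamiltonian* if following the outgoing arc of largest value at each node traces a Hamilton cycle.

*Problem statement.* Let $\bar G_{n,p}$ contain each arc independently with probability $p=p(n)$, together with a uniformly random Hamilton cycle.

> **Conjecture** ([4], see also [9, Conj. 1]). There are constants $c,\delta,k>0$ such that for all $\beta\in(1-\mathrm e^{-cn},1)$, with high probability, the expected proportion of feasible bases of $\mathcal{WH}_\beta(\bar G_{n,p})$ that are quasi-Hamiltonian is at least $\delta/n^k$.

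The statement leaves $p$ free and refers both to an expectation and to high probability. We treat the two separately. Let $N$ be the number of feasible bases and $Q$ the number of quasi-Hamiltonian ones. The *expectation form* asks for $\mathbb EQ\ge n^{-k}\,\mathbb EN$, which is the comparison made in [4] for Feinberg's polytope. The *high-probability form* asks for $Q\ge n^{-k}N$ with probability $1-o(1)$ (w.h.p.).

*Contributions.* We prove the following for all $\beta\in[1-1/(6n^2),1)$, with an absolute constant $k$.

- The expectation form holds for every $p\in(0,1]$ (Theorem 1).
- The high-probability form holds for $p\ge n^{-1/2+\varepsilon}$ (Theorem 2).
- For constant $p$, including the complete digraph, $Q/N=(\mathrm e+o(1))/n$ w.h.p. (Theorem 3).

The main tool is a symmetry of the bases. Nodes that sit at the same wedge bound can trade their incoming arcs without affecting feasibility. With inverse polynomial probability, a random such trade leaves only constantly many subtours, and constantly many local exchanges remove these.

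We do not settle the high-probability form, or bound $\mathbb E(Q/N)$, for $\Omega(1/n)\le p\le n^{-1/2+o(1)}$.

*Related work.* The closest work is by Kalinowski and Mohammadian [9]. They interpret the bases as generalized network flows and show that, for $\beta$ close enough to one, every feasible basis is connected and contains a cycle cover of heavy arcs. They characterize one special class of bases and give computational evidence for the conjecture. Our Lemmas 1 and 2 are variants of their structural results with an explicit range of $\beta$. We know of no earlier inverse polynomial bound, even for the complete digraph.

Relabeling the columns of an assignment and patching its cycles go back to Karp [10]. Frieze and Suen [7] compare the numbers of Hamilton cycles and cycle covers in random digraphs. Counting transportation bases by trees follows Klee and Witzgall [11]. Our second moment argument follows Janson [8] and Riordan [12].

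## 2 Preliminaries

Let $V=\{1,\dots,n\}$ and $V^*=V\setminus\{1\}$. Throughout, $n$ is sufficiently large. We identify a permutation $\sigma$ of $V$ with the arc set $\{(i,\sigma(i)) \mid i\in V\}$, and write $(m)_a=m(m-1)\cdots(m-a+1)$.

### 2.1 The Polytope and Its Bases

**Definition 1 (Wedge polytope).** For a loopless digraph $G=(V,E)$, the polytope $\mathcal{WH}_\beta(G)$ consists of all $x\in\mathbb R^E_{\ge0}$ and $z\in[\beta^{n-2},1]^{V^*}$ with

$$\sum_j x_{1j}=1,\qquad \sum_j x_{j1}=\beta^{n-1},\qquad \sum_j x_{ij}=\beta z_i,\qquad \sum_j x_{ji}=z_i\quad(i\in V^*).\tag{1}$$

This is the system of [9] after substituting $\beta z_i-\beta^{n-1}$ for the slack variables and applying invertible row operations. It has the same bases.

**Definition 2 (Basis).** A *basis* is a tuple $b=(A,Y,L,U)$, where $A\subseteq V\times V$, the sets $Y,L,U$ partition $V^*$, $|A|+|Y|=2n$, and the columns of the variables $x_e$ ($e\in A$) and $z_i$ ($i\in Y$) in (1) are linearly independent. Its *solution* is the solution of (1) with $x=0$ outside $A$, $z=\beta^{n-2}$ on $L$, and $z=1$ on $U$. The basis is *feasible* if its solution respects the bounds on $x$ and $z$.

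We allow loops in $A$ as an auxiliary device. The feasible bases of $\mathcal{WH}_\beta(G)$ are those with $A\subseteq E$.

Each node $i$ has an *out-port* $i^+$ and an *in-port* $i^-$, one for each of its equations. We view an arc $(i,j)$ as an edge between $i^+$ and $j^-$. The *link* of $i$ is a further edge between $i^+$ and $i^-$. The *load* of a port is the sum of $x$ over its arcs. A set of ports is *balanced* if its out-ports and its in-ports have the same total load.

The columns of a set of arcs are independent iff the arcs form a forest on the ports. They then span exactly the load vectors that are balanced on each component. In particular, the arc set of a basis is such a forest.

**Example 1.** Let $H$ be a Hamilton cycle visiting $1=v_0,v_1,\dots,v_{n-1}$ in order, and let $e\notin H$. Then $(H\cup\{e\},V^*,\emptyset,\emptyset)$ is a basis. Indeed, $H$ and the links of $V^*$ form a path on the ports, so their columns are independent. The linear form with coefficient $\beta^{-t}$ at $v_t^+$ and $-\beta^{-t}$ at $H(v_t)^-$ vanishes on these columns but not on that of $e$. The solution puts $\beta^t$ on the arc of $H$ leaving $v_t$ and zero on $e$. Hence the basis is feasible and quasi-Hamiltonian.

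### 2.2 Covers and Forests

**Restriction 1 (Discount factor).** We assume $1-1/(6n^2)\le\beta<1$.

For any $c>0$ and large $n$, this includes the range in the conjecture. All estimates below are uniform in $\beta$. Note that all loads of a feasible solution lie in $[\beta^{n-1},1]$.

**Lemma 1.** *Let $x$ be a real vector supported on a forest of arcs, with all loads in $[\beta^{n-1},1]$. Then the forest supports a unique vector $x^\circ$ with all loads one. This vector is integral, and $|x_e-x^\circ_e|\le1/6$ for all $e$.*

*Proof.* Take any set of ports. Its total out-load minus its total in-load differs from its number of out-ports minus its number of in-ports by at most $n(1-\beta^{n-1})\le1/6$. Each component of the forest therefore has equally many ports of both kinds, so $x^\circ$ exists and is unique. Now take the component containing $i^+$ after deleting $e=(i,j)$. For this set, the two differences are $x_e$ and $x^\circ_e$. ∎

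For a feasible basis $b$, the vector $x^\circ$ is nonnegative and hence describes a permutation $\sigma\subseteq A$. We call $\sigma$ the *cover* of $b$. Its arcs are *thick* and have values in $[5/6,1]$. The other arcs of $A$ are *thin* and have values at most $1/6$. Thus $b$ is quasi-Hamiltonian iff its cover is a single cycle.

Let $\Gamma(b)$ be the multigraph on the ports formed by $A$ and the links of $Y$.

**Lemma 2.** *Let $b$ be feasible.*

1. *Let $K$ be a balanced set of $s\ge1$ out-ports and $s$ in-ports. If $K$ contains no port of node 1 and contains both or neither of the ports of each node in $Y$, then $s>n/2$.*
2. *The cycle space of $\Gamma(b)$ has dimension at most 3.*

*Proof.* Let $O$ and $I$ be the sets of nodes whose out-port and in-port, respectively, lies in $K$. Balance gives

$$(1-\beta)\sum_{i\in I}z_i=\beta\Big(\sum_{i\in O}z_i-\sum_{i\in I}z_i\Big).$$

On the right, the terms from $Y$ cancel, and both sums retain equally many terms from $\{\beta^{n-2},1\}$. The right side is thus an integer multiple of $\beta(1-\beta^{n-2})$. The left side is positive and at most $(1-\beta)s$. Hence $s\ge\beta+\dots+\beta^{n-2}>n/2$.

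Each component of $\Gamma(b)$ is balanced and is perfectly matched by thick arcs. By the first claim, at most one component avoids both ports of node 1. So there are at most three components. As $\Gamma(b)$ has $2n$ vertices and $2n$ edges, the second claim follows. ∎

Contracting the thick arcs turns $A$ into a forest $T(b)$ with vertex set $\sigma$. An edge between $(i,\sigma(i))$ and $(j,\sigma(j))$ is *realized* by one of the two arcs $(i,\sigma(j))$ and $(j,\sigma(i))$.

**Lemma 3.** *Fix loads in $[\beta^{n-1},1]$, a permutation $\sigma$, and a forest $T$ with vertex set $\sigma$ whose components are balanced. Then the edges of $T$ can be realized so that, together with $\sigma$, they support a nonnegative vector with the given loads. The realization of an edge is forced if its two sides are unbalanced, and is arbitrary otherwise.*

*Proof.* Suppose that on one side of an edge the out-load exceeds the in-load by $t\ge0$. The arc with its out-port on this side gets value $t$, and the other arc would get $-t$. After choosing nonnegative realizations, Lemma 1 applies with $x^\circ=\sigma$. So the arcs of $\sigma$ have positive values as well. ∎

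## 3 Counting in Expectation

We first reduce the number of cycles of the cover to a constant (Sect. 3.1), and then to one (Sect. 3.2). Sect. 3.3 applies both steps to the planted model.

### 3.1 Relinking

Let $b=(A,Y,L,U)$ be feasible with cover $\sigma$. A *relinking* is a permutation $\pi\in\mathrm{Sym}(L)\times\mathrm{Sym}(U)$, extended by the identity on $Y\cup\{1\}$. Put

$$b^\pi=(A^\pi,Y,L,U),\qquad A^\pi=\{(i,\pi(j))\mid (i,j)\in A\}.$$

This only permutes equations that have the same right-hand side and contain no basic $z$-variable. Hence $b^\pi$ is a feasible basis with cover $\pi\sigma$.

To handle the planted cycle, we relink a second permutation along with $b$. A permutation $H$ is *admissible* for $b$ if at most one of its cycles avoids $L\cup U$. Every Hamilton cycle is admissible. Moreover, $H$ and $\pi H$ have the same cycles avoiding $L\cup U$.

**Lemma 4.** *Let $H$ be admissible for $b$. For at least a fraction $n^{-6}$ of the relinkings $\pi$, each of $\pi\sigma$ and $\pi H$ has at most 10 cycles, and $A^\pi$ has at most 10 loops.*

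*Proof.* Let $X\in\{L,U\}$. We claim that for at least a fraction $n^{-3}$ of all $\pi\in\mathrm{Sym}(X)$, each of $\pi\sigma$ and $\pi H$ has at most three cycles meeting $X$, and $A^\pi$ has at most three loops in $X$. This is clear for $|X|\le3$.

Otherwise, assign the values $\pi(j)$ one at a time, and suppose that $r\ge4$ remain. The assignment $\pi(j)=i$ creates a loop iff $(i,j)\in A$. The arcs of $A$ from the $r$ unused values to the $r$ unassigned nodes form a forest on $2r$ ports. So some unassigned $j$ has at most one value that creates a loop. We take the least such $j$.

The part of $\pi\sigma$ defined so far consists of cycles and paths. Hence only one value for $\pi(j)$ closes a new cycle. The same holds for $\pi H$. This leaves at least $r-3$ values that create neither a loop nor a cycle. The last three values are assigned arbitrarily. We obtain at least $3!\,(|X|-3)!\ge n^{-3}|X|!$ permutations, which proves the claim.

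Apply the claim to $U$, and then to $L$ in the resulting pair. The second step does not change loops in $U$, and every cycle that afterwards avoids $L$ was present before. So each of the two permutations has at most six cycles meeting $L\cup U$, and there are at most six loops in $L\cup U$.

It remains to consider $Y\cup\{1\}$. The cycles of the cover inside $Y$ give disjoint cycles of $\Gamma(b)$, and so do the loops in $Y$. By Lemma 2, there are at most three of each. Node 1 adds at most one cycle and one loop. For $H$, we use admissibility. ∎

### 3.2 Exchanging Arcs

**Lemma 5.** *Let $b=(A,Y,L,U)$ be feasible with cover $\sigma$. Let $(i,j)\in A$ and $(i',j')\in\sigma$ with $i\ne i'$ and $j\ne j'$. There is a feasible basis $b'=(A',Y',L',U')$ with*

$$A'\subseteq A\cup\{(i,j'),(i',j)\},\qquad L\subseteq L',\qquad U\subseteq U'$$

*whose cover $\sigma'$ is as follows.*

1. *If $(i,j)$ is thick, then $\sigma'$ arises from $\sigma$ by replacing $(i,j),(i',j')$ with $(i,j'),(i',j)$.*
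2. *If $(i,j)$ is thin, then $\sigma'=\sigma$, and moreover $(i,j)\notin A'$.*

*Proof.* Let $(x,z)$ be the solution of $b$. Let $e$ be the arc of smaller value among $(i,j)$ and $(i',j')$, breaking ties arbitrarily. In the second case, $e=(i,j)$. Subtract $x_e$ from both arcs and add it to $(i,j')$ and $(i',j)$. All loads are preserved, so we get a feasible point $(x',z)$. It satisfies $x'_e=0$, and $x'\le1/3$ outside $\sigma'$.

Let $B$ consist of the variables indexed by $(A\setminus\{e\})\cup\{(i,j'),(i',j)\}$ and by $Y$. The column of $e$ is a linear combination of those of the other three arcs involved. Hence $B$ has rank $2n$ and at most $2n+1$ elements. Fixing all other variables at their values in $(x',z)$ leaves a polytope of dimension at most one. Its vertices are solutions of feasible bases contained in $B$.

Write $(x',z)$ as a convex combination of these at most two vertices. Let $b'$ be a basis for a vertex with coefficient at least $1/2$. Every thick arc of $b'$ has $x'$-value at least $5/12>1/3$. So the cover of $b'$ is $\sigma'$. ∎

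We call the step from $b$ to $b'$ an *exchange*. It adds at most two arcs. After constantly many exchanges, the original basis can be recovered from the final one by listing the constantly many basic variables in which they differ. Any map given by constantly many exchanges is therefore $n^{O(1)}$-to-one.

**Corollary 1.** *If the cover of a feasible basis has at most 10 cycles and its arc set has at most 10 loops, then at most 19 exchanges make it loopless and quasi-Hamiltonian.*

*Proof.* Exchanging thick arcs from two different cycles merges these cycles and creates no loop. After at most nine such steps, the cover is a Hamilton cycle and all loops are thin. Exchange each loop $(i,i)$ with a thick arc not incident with $i$. This again creates no loop. ∎

### 3.3 The Planted Model

**Theorem 1.** *There is an absolute constant $k$ such that $\bar G_{n,p}$ satisfies $\mathbb EQ\ge n^{-k}\,\mathbb EN>0$ for all $p\in(0,1]$.*

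*Proof.* Example 1 gives $\mathbb EN>0$. Let $\Omega$ be the set of pairs $(b,H)$ with $b$ feasible and $H$ admissible for $b$. Give such a pair the weight $p^{|A\setminus H|}$. Then $(n-1)!\,\mathbb EN$ is the weight of the pairs in which $b$ is loopless and $H$ is a Hamilton cycle. For $(n-1)!\,\mathbb EQ$, we also require $b$ to be quasi-Hamiltonian.

*Case $p\ge n^{-4}$.* The maps $(b,H)\mapsto(b^\pi,\pi H)$ preserve $\Omega$ and the weights. By Lemma 4, applied to each orbit, at least a fraction $n^{-6}$ of the weight of $\Omega$ lies on pairs with at most 10 loops and at most 10 cycles in each of $\sigma$ and $H$.

For such a pair, apply Corollary 1 to $b$. Also turn $H$ into a Hamilton cycle by at most nine merges, each of which replaces two arcs. This map is $n^{O(1)}$-to-one and increases $|A\setminus H|$ by at most $38+18=56$. Hence

$$\mathbb EQ\ge p^{56}\,n^{-O(1)}\,\mathbb EN\ge n^{-O(1)}\,\mathbb EN.$$

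*Case $p<n^{-4}$.* Fix the planted cycle $H$ and let $t=|A\setminus H|$. From $|A|+|Y|=2n$ we get

$$|L|+|U|+|H\setminus A|=t-1.$$

So $t\ge1$, and at most $n^{2t}(3n)^{t-1}$ bases have a given $t$. Those with $t\ge2$ have total weight at most $pn^2\sum_{s\ge1}(3pn^3)^s\le pn^2$. Those with $t=1$ are the bases of Example 1. They are quasi-Hamiltonian, and the loopless ones have total weight $pn(n-2)$. Thus $\mathbb EQ\ge\mathbb EN/3$. ∎

## 4 Counting with High Probability

Let $M=n(n-1)$, and let $D_{n,m}$ be a uniformly random loopless digraph with $m$ arcs. We work in this model and then transfer the results to $\bar G_{n,p}$.

**Restriction 2 (Density).** For a fixed $\varepsilon\in(0,1/2)$, we assume $p\ge n^{-1/2+\varepsilon}$ and $m\ge pM/2$.

From now on, the *weight* of a basis is $w(|A|)$, where $w(a)=(m)_a/(M)_a$. For a loopless basis, this is the probability that $A\subseteq D_{n,m}$. We have $1/n\le w(a+1)/w(a)\le1$ for $a\le2n$. Let $W$ be the total weight of all feasible bases, with or without loops. Then $\mathbb EN\le W$.

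### 4.1 Typical Bases

Put $\ell=\lceil2/\varepsilon\rceil$. A *short cycle* of $A$ is a cycle of length at most $\ell$ in the underlying undirected multigraph on $V$. Distances between nodes also refer to this multigraph. A feasible basis is *typical* if

- **(T1)** each port meets at most $1+\ln n$ arcs, and
- **(T2)** some set of at most $n^{1/6}$ nodes meets all short cycles.

**Lemma 6.** *The feasible bases that are not typical have weight at most $n^{-\omega(1)}W$.*

*Proof.* If (T1) fails, some vertex $u$ of $T(b)$ has degree $t>\ln n$. Replace the star at $u$ by a path that starts at $u$ and visits its $t$ neighbors in any of the $t!$ orders. The components do not change, and every other edge keeps its two sides. By Lemma 3, we can realize the path, keep all other arcs, and obtain a nonnegative vector with the same loads. The span of the arc columns is unchanged. So we get a feasible basis of the same weight.

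The new basis and the two ends of the path determine the order of the neighbors. They determine $b$ up to the $2^t$ realizations of the star. The bases violating (T1) therefore have weight at most $Wn^2\sum_{t>\ln n}2^t/t!=n^{-\omega(1)}W$.

Relinking preserves weights and (T1). It thus suffices to fix $b$ with (T1) and show that $b^\pi$ violates (T2) with probability $n^{-\omega(1)}$ for a uniform relinking $\pi$.

Start with $\Gamma(b)$ and the link of node 1. By Lemma 2, some four edges meet all cycles of this graph. Reveal $\pi$ one value at a time, adding an edge between $j^-$ and $\pi(j)^+$. Contracting these edges and the links yields the multigraph of $A^\pi$. Each short cycle of $A^\pi$ lifts to a cycle of length at most $2\ell$ on the ports.

Call a step *closing* if it joins two ports at distance less than $2\ell$. If $r$ values remain in the current class, this has conditional probability at most $D/r$, where $D=(2+\ln n)^{2\ell}$. The probability of at least $t=\lceil n^{1/7}\rceil$ closing steps is thus at most

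$$\big(2D(1+\ln n)\big)^t/t!=n^{-\omega(1)}.$$

Every lifted cycle contains the edge of a closing step or one of the four edges above. Choosing one node for each of these edges gives (T2). ∎

We need a slightly different notion for the second moment. Put $\Delta=3\ln n$. A loopless arc set that is a forest on the ports is *sparse* if

- **(S1)** each node meets at most $\Delta$ arcs,
- **(S2)** some set $Z$ of at most $n^{1/5}$ nodes meets all short cycles, and
- **(S3)** each node set $S\ni1$ with $|S|\le\ell$ spans at most $2|S|-2$ arcs.

Since the arcs form a forest on the ports, any $s$ nodes span at most $2s-1$ of them.

**Lemma 7.** *The quasi-Hamiltonian bases with a sparse arc set have weight at least $n^{-O(1)}W$, where the exponent is an absolute constant.*

*Proof.* By Lemma 4 (with any Hamilton cycle $H$) and Lemma 6, the typical bases to which Corollary 1 applies have weight at least $n^{-6}W/2$. We turn each of them into a basis as required by at most 20 exchanges. Such a map is $n^{O(1)}$-to-one and loses at most a factor $n^{40}$ in weight. Since it adds at most 40 arcs, (S1) and (S2) hold throughout.

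First apply Corollary 1, and let $A$ be the resulting arc set. Suppose that some $S$ violates (S3). Then $A$ induces a tree on the ports of $S$, which contains the path from $1^+$ to $1^-$. As $(1,1)\notin A$, this path has at least three arcs. So it contains a thin arc $e=(i,j)$, and $i,j$ are within distance $\ell$ of node 1.

By (S1) and (S2), there is a thick arc $(i',j')$ with both ends at distance more than $4\ell$ from $Z\cup\{1\}$. Exchange $e$ with this arc. The new arc set $A'$ is loopless and has the same cover.

Suppose that $S'$ violates (S3) for $A'$. Then $S'$ is connected in $A'$. Measuring distances in $A$, it therefore splits into a set $S_1$ within distance $2\ell$ of node 1 and a set $S_2$ within distance $\ell$ of $\{i',j'\}$. No arc of $A$ joins these two sets.

Since $A\setminus\{e\}$ does not connect $1^+$ to $1^-$, the set $S_1$ spans at most $2|S_1|-2$ arcs of $A'$. Hence $S_2\neq\emptyset$. As $S_2$ avoids $Z$, it spans at most $|S_2|-1$ arcs. Counting the two new arcs, $S'$ spans at most $2|S_1|+|S_2|-1\le2|S'|-2$ arcs, a contradiction. ∎

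### 4.2 Concentration

A *renaming* is a permutation $\gamma$ of $V$ that fixes node 1. Unlike a relinking, it acts on both ends of each arc, and also on $Y,L,U$. It preserves feasibility, quasi-Hamiltonicity, and all conditions of Sect. 4.1.

**Lemma 8.** *Let $A$ be sparse, and let $X$ be the number of renamings with $\gamma A\subseteq D_{n,m}$. Then $\operatorname{Var}X=o((\mathbb EX)^2)$, uniformly in $A$ and $m$. If $m=\Omega(n^2)$, condition (S3) is not needed.*

*Proof.* Let $a=|A|<2n$, and let $J=|A\cap\gamma A|$ for a uniform renaming $\gamma$. Then $\mathbb EX^2/(\mathbb EX)^2=\mathbb E\,g(J)$ with $g(j)=w(2a-j)/w(a)^2$. Put $\lambda=(M-m)/(m-2a)$ and $\theta=\lambda a^2/(n-1)^2$. We have

$$\frac{g(j+1)}{g(j)}=\frac{M-2a+j+1}{m-2a+j+1}\le1+\lambda,$$

$$g(0)\le\Big(1-\frac am\Big)^a\Big(1+\frac a{M-2a}\Big)^a\le\exp\big(-\theta+O(n^3/m^2)\big).$$

As $n^3/m^2=o(1)$, it suffices to show $\mathbb E(1+\lambda)^J\le(1+o(1))\,\mathrm e^\theta$.

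For $F\subseteq A$, let $v(F)$ be the number of its nodes in $V^*$. An *embedding* of $F$ is an injection of its nodes into $V$ that extends to a renaming and maps $F$ into $A$. Let $\operatorname{emb}(F)$ be the number of embeddings. Then

$$\mathbb E(1+\lambda)^J=\sum_{F\subseteq A}\lambda^{|F|}\frac{\operatorname{emb}(F)}{(n-1)_{v(F)}}.\tag{2}$$

For $1\le u\le\mathrm e^2$, define

$$\Phi(u)=\sum_F\lambda^{|F|}\Big(\frac u{n-1}\Big)^{v(F)}\operatorname{emb}(F),$$

where $F$ ranges over the nonempty subsets of $A$ that are connected as multigraphs on $V$. Splitting into components shows that the same sum over all $F\subseteq A$ is at most $\mathrm e^{\Phi(u)}$. We claim

$$\Phi(u)\le u^2\theta+o(1).\tag{3}$$

Single arcs avoiding node 1 contribute at most $u^2\theta$. For the other terms, put $\Lambda=3n^{1/2-\varepsilon}\ge\lambda$, $\kappa=\Lambda^2/n=9n^{-2\varepsilon}$, and $R=32\Delta^3$.

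A given node lies in at most $\Delta^{2s}$ connected sets of $s$ nodes. Each carries at most $4^s$ arc sets, and each of these has at most $\Delta^s$ embeddings once the image of one node is fixed. Also $u/(n-1)\le8/n$. Let $s$ be the number of nodes of $F$. There are four cases.

1. *$s>\ell$.* Here $|F|\le2s-1$ and $v(F)\ge s-1$. The contribution is at most $n^3\sum_{s>\ell}(R\kappa)^s=o(1)$, since $2\varepsilon\ell\ge4$.
2. *$s\le\ell$ and $F$ contains node 1.* This node and its image are fixed, and (S3) gives $|F|\le2v(F)$. The contribution is $O(R^\ell\kappa)$. If $m=\Omega(n^2)$, then $\lambda=O(1)$, and we get $O(R^\ell/n)$ without (S3).
3. *$3\le s\le\ell$ and $F$ is a tree avoiding node 1.* Each $s$ contributes at most $n^2R^s\Lambda^{s-1}/n^s\le R^\ell\kappa$.
4. *$s\le\ell$ and $F$ avoids node 1 but contains a cycle.* Both $F$ and its image meet $Z$. Each $s$ contributes at most $s|Z|^2R^s\Lambda^{2s-1}/n^s=O(R^\ell n^{2/5-1/2})$.

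All four contributions are $o(1)$, which proves (3).

Now split (2) at $v_0=n^{(1-\varepsilon)/2}$. For $v\le v_0$, we have $(n-1)_v\ge(1-o(1))(n-1)^v$. For $v>v_0$, we have

$$\frac1{(n-1)_v}\le\Big(\frac{\mathrm e}{n-1}\Big)^v\le \mathrm e^{-v_0}\Big(\frac{\mathrm e^2}{n-1}\Big)^v.$$

So (2) is at most $(1+o(1))\,\mathrm e^{\Phi(1)}+\mathrm e^{\Phi(\mathrm e^2)-v_0}$. Since $\theta=O(\Lambda)=o(v_0)$, the lemma follows from (3). ∎

**Corollary 2.**

1. *Let $\mathcal B$ be a set of feasible bases that is closed under renaming and whose arc sets satisfy the hypothesis of Lemma 8. Then w.h.p. the number of its members contained in $D_{n,m}$ is $1+o(1)$ times the weight of $\mathcal B$.*
2. *If an event holds w.h.p. in $D_{n,m}$, uniformly for $m\ge pM/2$, then it holds w.h.p. in $\bar G_{n,p}$.*

*Proof.* By Lemma 8, the count $X_O$ of each renaming orbit $O\subseteq\mathcal B$ satisfies $\mathbb E|X_O-\mathbb EX_O|=o(\mathbb EX_O)$ uniformly. Sum over the orbits and apply Markov's inequality.

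The digraph $\bar G_{n,p}$ has at least $pM/2$ arcs w.h.p. Conditioned on having $m$ arcs, its law has density $h/\mathbb Eh$ with respect to $D_{n,m}$, where $h$ counts Hamilton cycles. The Hamilton cycles are sparse and form one renaming orbit. By Lemma 8, the two laws have total variation distance $o(1)$. ∎

**Theorem 2.** *There is an absolute constant $k$ such that, for every fixed $\varepsilon>0$ and $p\ge n^{-1/2+\varepsilon}$, the digraph $\bar G_{n,p}$ satisfies $Q\ge n^{-k}N>0$ w.h.p.*

*Proof.* We may assume $\varepsilon<1/2$. In $D_{n,m}$, Lemma 7 and Corollary 2(1) give $Q\ge n^{-O(1)}W$ w.h.p. Markov's inequality gives $N\le nW$ w.h.p. Now apply Corollary 2(2). ∎

## 5 Constant Arc Probability

We now fix $p\in(0,1]$ and determine the proportion asymptotically. We keep the notation of Sect. 4, with $\varepsilon=1/4$. Implicit constants may depend on $p$.

### 5.1 Counting Bases by Their Covers

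By (1), the set of all ports is balanced iff $\sum_{i\in V^*}z_i=1+\beta+\dots+\beta^{n-2}$. Equivalently,

$$\sum_{i\in V^*}\frac{z_i-\beta^{n-2}}{1-\beta^{n-2}}=\tau,\qquad\text{where}\quad\tau=\sum_{t=0}^{n-2}\frac{\beta^t-\beta^{n-2}}{1-\beta^{n-2}}.\tag{4}$$

The term with index $t$ is $(1+O(1/n))(n-2-t)/(n-2)$, so $\tau=n/2+O(1)$. For a feasible basis, the terms on the left are 0 on $L$, 1 on $U$, and in $[0,1]$ on $Y$. Hence

$$\tau-|Y|\le|U|\le\tau.\tag{5}$$

Put $W_0=n!\,2^n\,n^{n-3/2}\,w(2n-1)$.

**Lemma 9.**

1. *There is a constant $C$ such that the feasible bases with $|Y|=y$ have weight at most $W_0C^y/y!$. If, for each $(Y,L,U)$ satisfying (5), the cover is restricted to a fraction at most $\eta$ of all permutations, the bound improves by the factor $\eta$.*
2. *The loopless feasible bases have weight $\Omega(W_0)$.*

*Proof.* Fix $\sigma,Y,L,U$. The forest $T(b)$ has $n$ vertices and $y\ge1$ components. Each component contains a port of a node in $Y$, since otherwise its equations would involve too few basic variables. So there are at most $4^y$ ways to pick a set of $y$ roots, one per component, among the thick arcs at these ports. By Cayley's formula for rooted forests, there are at most $4^y\,y\,n^{n-y-1}$ choices for $T(b)$.

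The forest $T(b)$ determines the span of the arc columns, hence $z$, and hence the loads. By Lemma 3, it determines $A$ except at thin arcs of value zero. Suppose there are $q$ of these. Deleting them leaves $y+q$ balanced components. By Lemma 2, at most one of them avoids all ports of $Y\cup\{1\}$. So $y+q\le2y+3$.

In total, at most $8^{y+1}y\,n^{n-y-1}$ feasible bases have the given $\sigma,Y,L,U$. There are at most $n^y/y!$ sets $Y$. By (5), each allows $O(y\,2^n/\sqrt n)$ pairs $(L,U)$. Finally, $w(2n-y)\le(3/p)^{y-1}w(2n-1)$. Multiplying these bounds by the number of allowed covers gives the first claim.

For the second claim, take $|Y|=1$ and $|U|=\lfloor\tau\rfloor$. There are $\Omega(2^n\sqrt n)$ such partitions. For each, (4) yields a value within bounds for the one free $z$-variable. Take any $\sigma$ without fixed points and any spanning tree on $\sigma$, and realize it by Lemma 3. The column of the link is not balanced, so it is independent of the arc columns. We obtain a feasible basis.

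This basis is loopless if the tree joins no two consecutive arcs of $\sigma$. The forbidden pairs form a graph of maximum degree two, whose Laplacian eigenvalues are at most four. By the matrix-tree theorem, at least $(n-4)^{n-1}/n=\Omega(n^{n-2})$ trees remain. There are $\Omega(n!)$ choices for $\sigma$, and the claim follows. ∎

### 5.2 The Limiting Proportion

Call a feasible basis *regular* if it satisfies (T1), $|Y|\le\ln n$, the number of thick arcs from $L$ to $U$ is within $n^{2/3}$ of $n/4$, and every cycle of its cover meets $L\cup U$. Relinking preserves regularity.

**Lemma 10.** *If the relinking orbit of a regular basis has a loopless member, then a fraction $(\mathrm e+o(1))/n$ of its loopless members are quasi-Hamiltonian. The estimate is uniform over such orbits.*

*Proof.* By (5), both $|L|$ and $|U|$ are $(1/2+o(1))n$. By assumption, there is no loop in $Y\cup\{1\}$. Let $\pi$ be a uniform relinking.

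Cut the cover into segments at the nodes of $L\cup U$. View each segment as an arc in a multigraph with the two vertices $L$ and $U$, according to its first and last node. The number $t$ of arcs from $L$ to $U$ is $(1/4+o(1))n$. A relinking pairs incoming with outgoing arcs at both vertices, and $\pi\sigma$ is a single cycle iff this pairing is an Euler circuit. By the BEST theorem [1], there are $t\,(|L|-1)!\,(|U|-1)!$ Euler circuits. So

$$\Pr(\pi\sigma\text{ is a single cycle})=\frac t{|L|\,|U|}=\frac{1+o(1)}n.\tag{6}$$

Prescribing a fixed number of values of $\pi$ merges some segments. If no cycle is closed, then $t$ and the two degrees change by $O(1)$, and (6) remains valid conditionally.

Call $(i,j)\in A$ a *candidate* if $i$ and $j$ both lie in $L$ or both lie in $U$. It becomes a loop iff $\pi(j)=i$. There are $(1/2+o(1))n$ thick candidates. Let $\mu n/2$ be the number of thin ones, so that $0\le\mu\le2$.

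Fix $s$. A set of $s$ candidates with distinct ports becomes a set of loops with probability $(1+o(1))(2/n)^s$. For other $s$-sets, the probability is zero, and by (T1) there are only $o(n^s)$ of them. The number of loops thus has $s$-th binomial moment $(\mu+1)^s/s!+o(1)$. By the Bonferroni inequalities, $b^\pi$ is loopless with probability $\mathrm e^{-\mu-1}+o(1)$.

Now condition on $\pi\sigma$ being a single cycle. Thick candidates can then not become loops. Among the $s$-sets of thin candidates, only $o(n^s)$ prescribe values that close a cycle. Indeed, one thin candidate can only close a segment that passes through $Y\cup\{1\}$. By (T1), there are $O(n\ln^{r-1}n)$ ways for $r\ge2$ candidates to close a cycle together.

By the conditional form of (6), the binomial moments are now $\mu^s/s!+o(1)$. So the conditional probability of having no loop is $\mathrm e^{-\mu}+o(1)$. The required fraction is $(1+o(1))\,n^{-1}\mathrm e^{-\mu}/\mathrm e^{-\mu-1}$. ∎

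**Theorem 3.** *For fixed $p\in(0,1]$, the digraph $\bar G_{n,p}$ satisfies $Q/N=(\mathrm e+o(1))/n$ w.h.p.*

*Proof.* We work in $D_{n,m}$. By Lemma 9, both $W$ and $\mathbb EN$ are $\Theta(W_0)$.

The bases violating one of the first three regularity conditions have weight $n^{-\omega(1)}W_0$. For (T1), this is Lemma 6. For the other two, it follows from Lemma 9(1) and the hypergeometric tail bound for the number of arcs from $L$ to $U$ in a random permutation.

A fraction at most $(|Y|+1)^2/n$ of all permutations have an arc inside $Y\cup\{1\}$. So the remaining irregular bases have weight $o(W_0)$, and none of them is quasi-Hamiltonian. Summing Lemma 10 over the regular orbits gives $\mathbb EQ=(\mathrm e+o(1))\,\mathbb EN/n$.

Since $m=\Omega(n^2)$, Corollary 2(1) applies to the typical loopless bases, and also to the quasi-Hamiltonian ones among them. By Lemma 6 and Markov's inequality, $D_{n,m}$ contains only $o(W_0/n)$ other feasible bases w.h.p. Hence $N=(1+o(1))\mathbb EN$ and $Q=(1+o(1))\mathbb EQ$ w.h.p. Corollary 2(2) completes the proof. ∎

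## 6 Conclusion

Measured by expected counts, quasi-Hamiltonian bases form an inverse polynomial fraction of the feasible bases of the wedge polytope at every density. The same holds with high probability for $p\ge n^{-1/2+\varepsilon}$. For constant $p$, about $n/\mathrm e$ uniformly sampled bases are needed on average to find a Hamilton cycle.

The high-probability form is immediate for $p=o(1/n)$. A second cycle cover requires an alternating cycle, and the expected number of these is at most $\sum_{t\ge2}(np)^t=o(1)$. So $Q=N$ w.h.p. The range between these densities remains open, as does the mixing time of the random walk on feasible bases.
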